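\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Higher-order orthogonal iteration converges for almost every tensor, but not for every tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher-order orthogonal iteration (HOOI) is the standard method for low-multilinear-rank approximation of a tensor. Beyond rank one, its convergence has been known only under a singular value gap assumption at a cluster point, which cannot be checked in advance. We remove this assumption for all real tensors outside an algebraic hypersurface, of any order and for all admissible ranks. For such a tensor, every HOOI sequence whose objective is not identically zero converges linearly, whatever the starting point and however ties are broken. We then show that exceptional tensors exist. For a symmetric $8\times8\times8$ tensor and an open set of starting points, every subproblem has a unique solution, yet the iterates oscillate between two cluster points, neither of which is critical.
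\end{abstract}

\section{Introduction}
A best rank-$(r_1,\ldots,r_N)$ approximation of a tensor $\cX\in\TT=\RR^{I_1\times\cdots\times I_N}$ is obtained by solving
\begin{equation}\label{eq:prob}
\max_A\ \|\cX\times_1A_1^\top\cdots\times_NA_N^\top\|^2,\quad\text{s.t. } A_n\in\RR^{I_n\times r_n},\ A_n^\top A_n=I,\ \forall n.
\end{equation}
The objective depends only on the projectors $P_n=A_nA_n^\top$, and we write it as $f(P)$ with $P=(P_1,\ldots,P_N)$. The higher-order orthogonal iteration (HOOI) \cite{DDV} maximizes $f$ over one block at a time. Its objective values increase, and the question is whether its iterates $P^k$ converge.

Xu \cite{Xu} proved that they do \emph{if} they have a block-nondegenerate cluster point (Definition \ref{def:nondeg}), and reported that this condition is always observed in practice. That leaves open which tensors satisfy the condition, how fast the convergence is, and whether HOOI can fail when its steps are uniquely determined. We answer these questions as follows.

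\begin{theorem}[Main Theorem]\label{thm:main}
\emph{(i)} Let $N\ge2$ and $1\le r_n\le I_n$, and assume that
\begin{equation}\label{eq:adm}
r_n\le\prod_{i\ne n}r_i\quad\text{whenever } r_n<I_n.
\end{equation}
There is a nonzero polynomial $\pi$ on $\TT$ such that the following holds if $\pi(\cX)\neq0$. Let $\{P^k\}$ be any HOOI sequence with $f(P^k)>0$ for some $k$. Then there are $\bar P$ and $c>0$ with
\[
\|P^k-\bar P\|\le c\,\eta^k,\quad\forall k,
\]
where $\eta\in(0,1)$ depends only on $\cX$ and the ranks. The limit $\bar P$ is a block-nondegenerate block-wise maximizer and a critical point with nonsingular Hessian. For given $\cX$, only finitely many limits occur.

\emph{(ii)} There are a symmetric tensor in $\RR^{8\times8\times8}$ and a nonempty open set of starting points from which HOOI with ranks $(5,5,5)$ behaves as follows. Every subproblem has a unique optimal subspace, the sequence $\{P^k\}$ has exactly two cluster points, and neither of them is a critical point.
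\end{theorem}

Some comments on the hypotheses and the conclusions are in order.

\begin{remark}
In part (i), the exceptional set is closed, has measure zero, and does not depend on the starting point. By part (ii), ``almost every tensor'' cannot be replaced by ``every tensor'', even if one discards a null set of starting points or prescribes a tie-breaking rule such as the greedy rule of \cite{Xu}. Starting from the truncated higher-order SVD does not help either; see Remark \ref{rm:hosvd}.
\end{remark}

\begin{remark}
Condition \eqref{eq:adm} is necessary. If $\prod_{i\ne n}r_i<r_n<I_n$, then for every tensor each update of block $n$ contains a freely chosen direction, and these choices can be made to oscillate. The positivity condition holds as soon as $f(P^0)>0$.
\end{remark}

\subsection{Basic concepts of tensor}
The mode-$n$ unfolding of a tensor is the matrix whose columns are its mode-$n$ fibers. The product $\cX\times_nB$ multiplies each such fiber by $B$. The \emph{mode-$n$ Gram matrix} of a tensor is its mode-$n$ unfolding times the transpose of that unfolding. The \emph{core} at $P$ is $\cX\times_1A_1^\top\cdots\times_NA_N^\top$. It is the coordinate array of the orthogonal projection of $\cX$ onto the tensor product of the ranges of the $P_n$.

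Let $G_n(P)$ be the mode-$n$ unfolding of $\cX\times_{i\ne n}A_i^\top$, and let $H_n(P)=G_nG_n^\top$. The matrix $H_n(P)$ depends only on the projectors $P_i$ with $i\ne n$, and $f(P)=\langle H_n(P),P_n\rangle$.

\subsection{Higher-order orthogonal iteration}
Call an $r$-dimensional subspace \emph{dominant} for $G$, or for $H=GG^\top$, if it is spanned by eigenvectors of $H$ for the $r$ largest eigenvalues. One HOOI sweep $P^k\to P^{k+1}$ replaces $P_n$ by a dominant $r_n$-dimensional subspace for $H_n(P)$, for $n=1,\ldots,N$ in turn, always using the latest $P$. These subspaces are exactly the maximizers of $f$ in block $n$. When there are several, we allow any choice. There is just one if and only if
\[
\gamma_n(P)=\lambda_{r_n}(H_n(P))-\lambda_{r_n+1}(H_n(P))
\]
is positive. Eigenvalues are listed in decreasing order, and $\gamma_n=\infty$ if $r_n=I_n$.

\subsection{Comparison to other results}
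When all $r_n=1$, convergence was proved by Wang and Chu \cite{WC} for generic tensors and by Uschmajew \cite{U} for all tensors. Hu and Li \cite{HL} proved a linear rate for almost all tensors. In that case $f>0$ already makes every gap positive.

For higher ranks, the closest results are those of Xu \cite{Xu} and of Li, Wang and Yang \cite{LWY}. The latter also treat complex tensors, and they too assume positive gaps at an accumulation point. Li and Zhang \cite{LZ} prove convergence of methods that replace the HOOI update by a polar decomposition, possibly shifted. Hu and Ye \cite{HY1,HY2} prove generic linear convergence of algorithms for orthogonal and partially orthogonal approximation.

From \cite{HL,HY1,HY2} we take the strategy of deriving a linear rate from generic nondegeneracy of critical points. That strategy is not enough here, because a cluster point of HOOI is not known beforehand to be critical. Indeed, part (ii) shows that the cycling found by Powell \cite{P} for coordinate descent also occurs in HOOI.

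\subsection{Contributions}
\begin{itemize}
\item[--] We show that, for a generic tensor, HOOI cannot meet a tie while it runs at a constant positive objective value (Theorem \ref{thm:noties}). This is the main step. It implies that every cluster point is block-nondegenerate.
\item[--] We deduce global linear convergence of the unmodified method for a generic tensor.
\item[--] We disprove convergence for all tensors, and even criticality of cluster points.
\end{itemize}

\subsection{Notation and outline}
Norms are Frobenius norms, except for the spectral norm $\|\cdot\|_2$. We identify a subspace with its orthogonal projector, and write $\Pi_W$ for the projector onto $W$ when the distinction matters. Gradients and Hessians of $f$ are taken on the product of Grassmannians. Put
\[
\rho=\prod_nr_n,\quad R_n=\rho/r_n,\quad e_n=I_n-r_n,\quad d_n=e_nr_n,\quad \nu_n=e_n(R_n-r_n).
\]
Thus $d_n$ is the dimension of the $n$-th Grassmannian, and \eqref{eq:adm} says that all $\nu_n\ge0$.

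\begin{definition}[block-nondegeneracy \cite{Xu}]\label{def:nondeg}
A point $P$ is block-nondegenerate if $\gamma_n(P)>0$ for all $n$.
\end{definition}

We use the following facts on semialgebraic sets and maps \cite[Chapters 2 and 9]{BCR}. The image of a semialgebraic set is semialgebraic, of no larger dimension. If all nonempty fibers of $g:S\to S'$ have dimension at most $m$, then $\dim S\le\dim g(S)+m$, and likewise with both inequalities reversed. A semialgebraic subset of $\TT$ that has measure zero, or equivalently dimension less than $\dim\TT$, lies in the zero set of a nonzero polynomial. We call such a set \emph{thin}.

Section \ref{sec:analysis} identifies the exceptional tensors as a thin set. Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:concl} concludes.

\section{Convergence analysis}\label{sec:analysis}
We assume \eqref{eq:adm} throughout this section. We first associate with each cluster point a run of HOOI at constant objective value. We then bound the number of free parameters in one step of such a run. Finally, we add up these bounds over a sweep.

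\subsection{First-order optimality conditions}
Fix $P$ and $n$ with $e_n\ge1$. In an orthonormal basis whose first $r_n$ vectors span $P_n$, write
\[
G_n(P)=\begin{pmatrix}C\\D\end{pmatrix},\qquad C\in\RR^{r_n\times R_n},\quad D\in\RR^{e_n\times R_n}.
\]
Here $C$ is the mode-$n$ unfolding of the core, and $D$ is the component of $\cX$ in $P_1\otimes\cdots\otimes P_n^\perp\otimes\cdots\otimes P_N$. Parametrize subspaces near $P_n$ as graphs of $e_n\times r_n$ matrices. The gradient of $f$ in block $n$ is then $2DC^\top$. Moreover,
\begin{equation}\label{eq:dom}
P_n\text{ is dominant}\iff DC^\top=0\ \text{ and }\ \|D\|_2\le\sigma_{r_n}(C).
\end{equation}
In that case $\gamma_n(P)=\sigma_{r_n}(C)^2-\|D\|_2^2$. In particular, block-wise maximizers are critical.

\begin{lemma}\label{lem:morse}
For $\cX$ outside a thin set, $f$ has nonsingular Hessian at every block-nondegenerate block-wise maximizer.
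\end{lemma}
\begin{proof}
Let $\Omega$ be the open set of pairs $(\cX,P)$ for which $C$ has rank $r_n$ in every mode with $e_n\ge1$. It contains the points in question. The blocks $D$ of the different modes and the core are components of $\cX$ in mutually orthogonal subspaces, so they can be varied independently. On $\Omega$, each map $D\mapsto DC^\top$ is surjective. Hence $(\cX,P)\mapsto\grad f(P)$ is transverse to the zero section on $\Omega$. By the parametric transversality theorem, $\grad f$ is transverse to the zero section at these points for almost every fixed $\cX$. This means that the Hessian is nonsingular there. The exceptional set is semialgebraic, so it is thin.
\end{proof}

\subsection{Cluster points and plateaus}
\begin{definition}[plateau]
A \emph{plateau} is a sequence of feasible points $Q^0,Q^1,\ldots$ with $f(Q^0)>0$ and the following property. For $j\ge1$ and $n\equiv j\pmod N$, the points $Q^{j-1}$ and $Q^j$ agree outside block $n$, and both $Q_n^{j-1}$ and $Q_n^j$ are dominant for $H_n(Q^j)$. Step $j$ is \emph{tied} if $\gamma_n(Q^j)=0$.
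\end{definition}

The next lemma iterates a limit argument that is used for one sweep in \cite{LWY}.

\begin{lemma}\label{lem:plateau}
If $f(P^k)>0$ for some $k$, then every cluster point of the HOOI sequence $\{P^k\}$ is the first point of a plateau.
\end{lemma}
\begin{proof}
Let $P^{(j)}$ be the point reached after $j$ block updates, so that $P^{(kN)}=P^k$. The values $f(P^{(j)})$ increase to some $v>0$. Take a subsequence of $\{P^k\}$ converging to the cluster point. By a diagonal argument, we may assume that along it $P^{(kN+j)}\to Q^j$ for every $j\ge0$. Then $f(Q^j)=v$ for all $j$, and by continuity $Q^j$ maximizes $f$ in block $n\equiv j$ for $j\ge1$. The point $Q^{j-1}$ agrees with $Q^j$ outside that block and has the same value, so it is a maximizer too.
\end{proof}

\subsection{Multiple eigenvalues of Gram matrices}
For a symmetric matrix $\Gamma$ whose eigenvalues have multiplicities $m_\lambda$, put $\kappa(\Gamma)=\sum_\lambda\binom{m_\lambda}2$. This is the dimension of the set of orthogonal matrices that diagonalize $\Gamma$.

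Counting eigenvalues and eigenspaces shows that the symmetric matrices with an eigenvalue of multiplicity $p$ have codimension $\binom{p+1}2-1$. The map $C\mapsto CC^\top$ is a submersion on matrices of full row rank. Therefore
\begin{equation}\label{eq:codim}
\operatorname{codim}\{C\text{ of full row rank}:\ CC^\top\text{ has an eigenvalue of multiplicity }p\}\ge\tbinom p2+p-1.
\end{equation}
We need two variants of this bound. The first allows linear constraints. Its row-by-row proof is in the spirit of the orthogonal representations of \cite{LSS}.

\begin{lemma}\label{lem:one}
Let $\Theta\subset\RR^{n\times M}$ be a linear subspace of codimension $k$, where $M\ge k+n$. Fix a symmetric $n\times n$ matrix $\Gamma$ and $\sigma>0$. The set of $w\in\Theta$ such that $\|w\|=\sigma$ and $\Gamma+ww^\top$ has an eigenvalue of multiplicity $p$ has dimension at most $\dim\Theta-1-\binom p2$.
\end{lemma}
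\begin{proof}
We claim that, for each orthogonal $O$, the $w\in\Theta$ of norm $\sigma$ for which $O^\top(\Gamma+ww^\top)O$ is diagonal form a set of dimension at most $\dim\Theta-1-\binom n2$. The claim implies that the pairs $(w,O)$ form a set of dimension at most $\dim\Theta-1$. The fiber over $w$ has dimension $\kappa(\Gamma+ww^\top)$, so the lemma follows.

To prove the claim, we may take $O=I$, since $O^\top\Theta$ has the same codimension. The rows $a_1,\ldots,a_n$ of $w$ then have prescribed inner products $\langle a_s,a_t\rangle$ for $s\ne t$. Let $\Lambda_t\subset\RR^M$ consist of the $t$-th rows of those elements of $\Theta^\perp$ whose later rows vanish. Put $k_t=\dim\Lambda_t$ and $\Lambda=\sum_t\Lambda_t$. Then $\sum_tk_t=k$ and $\dim\Lambda\le k$. Since $w\in\Theta$, the rows before $a_t$ determine the projection of $a_t$ onto $\Lambda_t$.

Call $t$ \emph{bad} if $a_t\in\Lambda+\spn(a_1,\ldots,a_{t-1})$, and \emph{good} otherwise. Fix the set of bad indices, and let $b_t$ be the number of them below $t$. Choose the rows in order, and set $m_t=M-k_t-(t-1)$, so that $\sum_tm_t=\dim\Theta-\binom n2$. The good rows are independent modulo $\Lambda$. Hence the earlier rows prescribe the projection of $a_t$ onto
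\[
\Lambda_t\oplus\spn\{a_s:s<t\text{ good}\},
\]
a space of dimension $k_t+t-1-b_t$.

A good row therefore lies in an affine space of dimension $m_t+b_t$. A bad row also belongs to $\Lambda\oplus\spn\{a_s:s<t\text{ good}\}$, so it lies in an affine space of dimension at most
\[
k-k_t\le m_t-(n-t+1).
\]
Each bad index $t$ thus adds at most $n-t$ to the later counts and subtracts at least $n-t+1$ from its own. This proves the claim if there is a bad index. If there is none, the last row lies in an affine space of dimension $m_n\ge1$, and the norm condition lowers this dimension by one.
\end{proof}

The second variant treats two modes at once.

\begin{lemma}\label{lem:two}
Let $M\ge\max(a,b)$. For $C=(C_1,\ldots,C_M)\in(\RR^{a\times b})^M$, put $\Gamma=\sum_mC_mC_m^\top$ and $\Gamma'=\sum_mC_m^\top C_m$. For each $c$, the set of $C$ such that $\Gamma,\Gamma'$ are positive definite and $\kappa(\Gamma)+\kappa(\Gamma')=c$ has dimension at most $Mab-c$.
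\end{lemma}
\begin{proof}
We use induction on $a+b$. Call $C$ \emph{split} if there are orthogonal decompositions $\RR^a=U_1\oplus U_2$ and $\RR^b=V_1\oplus V_2$, with all four summands nonzero, such that $C_mV_\alpha\subset U_\alpha$ for all $m$ and $\alpha$.

Suppose first that $C$ is not split. We show that the off-diagonal entries of $\Gamma$ and $\Gamma'$ have independent differentials at $C$. A dependence is given by symmetric matrices $S,S'$ with zero diagonals such that $SC_m+C_mS'=0$ for all $m$. Then $C_m$ maps $\ker(S'+\lambda I)$ into $\ker(S-\lambda I)$, and $C_m^\top$ maps the second space into the first. Since $\Gamma$ and $\Gamma'$ are positive definite, one of these kernels is nonzero exactly when the other is. As $C$ is not split, only one $\lambda$ occurs. The zero diagonals then give $S=0$ and $S'=0$.

Hence the non-split $C$ with both Gram matrices diagonal have codimension at least $\binom a2+\binom b2$. The triples consisting of a non-split $C$ and orthogonal matrices diagonalizing $\Gamma$ and $\Gamma'$ therefore form a set of dimension at most $Mab$. The fiber over $C$ has dimension $c$, which gives the bound.

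Now let $C$ be split, with $a_\alpha=\dim U_\alpha$ and $b_\alpha=\dim V_\alpha$. The decompositions depend on $\delta=a_1a_2+b_1b_2$ parameters. We have $\kappa(\Gamma_1\oplus\Gamma_2)\le\kappa(\Gamma_1)+\kappa(\Gamma_2)+a_1a_2$, and similarly for $\Gamma'$. Applying the induction hypothesis to the two summands of $C$ bounds the dimension by
\[
M(a_1b_1+a_2b_2)-c+2\delta.
\]
Finally, $2\delta\le(a^2+b^2)/2\le\max(a,b)^2\le M(a_1b_2+a_2b_1)$, because $a_1b_2+a_2b_1\ge\max(a,b)$.
\end{proof}

\subsection{Properties of one plateau step}
Consider a plateau step in a mode with $e\ge1$, dropping the mode index. Let $U$ and $V$ be the old and the new subspace. Write $G=\binom CD$ in a basis in which $U=\RR^r\times\{0\}$. We call the step
\begin{itemize}
\item[--] \emph{singular} if $\rank C<r$;
\item[--] \emph{idle} if $\rank C=r$ and $V=U$;
\item[--] a \emph{move} if $\rank C=r$ and $V\ne U$.
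\end{itemize}
Steps in modes with $e=0$ count as idle; they involve no parameters and have $\nu=0$.

The unfoldings of the old and the new core both have the $r$ largest singular values of $G$ as their singular values. So the classification is symmetric in $U$ and $V$. Singular steps and moves are tied. Only a move can change the approximation $\cX\times_1Q_1\cdots\times_NQ_N$, since in a singular step both $U$ and $V$ contain the range of $G$.

\begin{lemma}\label{lem:step}
Let $e\ge1$, $r\le R$ and $\nu=e(R-r)$. Fix $C\in\RR^{r\times R}$, and let $p$ be the multiplicity of $\sigma_r(C)$. Consider the pairs $(D,V)$ such that $U$ and $V$ are dominant for $G=\binom CD$.
\begin{enumerate}
\item[(a)] The matrices $D$ that give a tie form a set of dimension at most $\max(\nu-1,0)$. If $\nu=0$, a tie forces $\rank C<r$.
\item[(b)] The idle pairs have dimension at most $\nu$. The singular pairs have $D=0$ and dimension at most $er$.
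\item[(c)] The moves have dimension at most $\nu+\binom p2$.
\item[(d)] Suppose that $R=nM$ with $M\ge r+n-1$. View the rows $c_1',\ldots,c_r'$ of the new core as $n\times M$ matrices. The moves for which $\sum_ac_a'c_a'^\top$ has an eigenvalue of multiplicity $p'$ have dimension at most $\nu+\binom p2-\binom{p'}2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rank C<r$, then \eqref{eq:dom} gives $D=0$, and $V$ lies in a Grassmannian of dimension $er$. If $\rank C=r$, then $D$ lies in the $\nu$-dimensional space $\{DC^\top=0\}$, and a tie means that $\|D\|_2=\sigma_r(C)>0$. This proves (a) and (b).

For a move, put $\sigma=\sigma_r(C)$. Let $W\subset\RR^R$ be the $p$-dimensional right singular space of $C$ for $\sigma$. The right singular space of $G$ for $\sigma$ is $W\oplus W_D$, where $W_D\subset\ker C$ is the corresponding space of $D$. The subspace $V$ is the sum of $GW'$ and the left singular spaces for values above $\sigma$, for some $p$-dimensional $W'\subset W\oplus W_D$ with $W'\ne W$. Write $W'=W_0\oplus T$ orthogonally, where $W_0=W\cap W'$, and fix $\tau=\dim T\ge1$. The pair $(D,V)$ is determined by three successive choices.

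First, $W_0\subset W$ has $\tau(p-\tau)$ parameters. Second, $T$ is a subspace of $(W\cap W_0^\perp)\oplus\ker C$, which has dimension $R-r+\tau$. So $T$ has at most $\tau(R-r)$ parameters.

Third, we choose $D$. Since $T\cap W=0$, the projection $T_1$ of $T$ onto $\ker C$ is a $\tau$-dimensional subspace of $W_D$. The matrix $D$ vanishes on $(\ker C)^\perp$, is $\sigma$ times an isometry on $T_1$, and maps $\ker C\cap T_1^\perp$ into $(DT_1)^\perp$. It therefore has at most
\[
\tau e-\tbinom{\tau+1}2+(e-\tau)(R-r-\tau)
\]
parameters. The three counts add up to $\nu+\tau p-\binom{\tau+1}2$. This is at most $\nu+\binom p2$, because $(p-\tau)(p-\tau-1)\ge0$. This proves (c).

For (d), the new core $C'$ satisfies $C'^\top C'=C^\top C+\sigma^2(\Pi_{W_0}+\Pi_T-\Pi_W)$. The matrix $\sum_ac_a'c_a'^\top$ is a linear function of $C'^\top C'$. It therefore equals $\Gamma_0+\sum_{a=1}^\tau w_aw_a^\top$, where $\Gamma_0$ depends only on $C$ and $W_0$, and $w_1,\ldots,w_\tau$ is any orthogonal basis of $T$ with $\|w_a\|=\sigma$.

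Once $w_1,\ldots,w_{\tau-1}$ are fixed, $w_\tau$ ranges over a sphere in a subspace of codimension $r-1$ of $\RR^{n\times M}$. By Lemma \ref{lem:one}, the multiplicity condition has codimension at least $\binom{p'}2$ among such bases. Every $T$ has a set of bases of the same dimension, so the same bound holds among the subspaces $T$. The second count thus drops by $\binom{p'}2$.
\end{proof}

\subsection{Generic absence of ties}
\begin{theorem}\label{thm:noties}
For $\cX$ outside a thin set, no plateau has a tied step.
\end{theorem}
\begin{proof}
Suppose that a plateau has a tied step. Among its tied steps, choose one whose mode has the lexicographically largest pair $(r_n,I_n)$. Shift the index and relabel the modes cyclically so that this is step $1$. Then $e_1\ge1$, and
\begin{equation}\label{eq:max}
(r_j,I_j)\le_{\rm lex}(r_1,I_1)\quad\text{for every singular step or move } j\le N.
\end{equation}
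We use only the first $N+1$ steps, and the conditions on them are semialgebraic. For a move $j$, let $p_j$ be the multiplicity of the smallest eigenvalue of the mode-$j$ Gram matrix of the core. It is the same before and after the move. There are finitely many possibilities for the relabeling, the types of the steps and the numbers $p_j$, so we fix them. We must show that the resulting set of tensors has dimension less than $\dim\TT$.

\medskip\noindent\textbf{The counting scheme.} Write $Q^j=(V_1,\ldots,V_j,U_{j+1},\ldots,U_N)$ for $0\le j\le N$. Let $K_j$ be the tensor product of these $N$ subspaces, and let $\cY_j$ be the projection of $\cX$ onto $K_j$. Put
\begin{align*}
L_j^+&=V_1\otimes\cdots\otimes V_{j-1}\otimes U_j^\perp\otimes U_{j+1}\otimes\cdots\otimes U_N,\\
L_j^-&=V_1\otimes\cdots\otimes V_{j-1}\otimes V_j^\perp\otimes U_{j+1}\otimes\cdots\otimes U_N.
\end{align*}
Both have dimension $e_jR_j=\nu_j+d_j$. The matrix $G_j$ of step $j$ is the component of $\cX$ in
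\[
E_j=K_{j-1}\oplus L_j^+=K_j\oplus L_j^-.
\]
Looking at the $j$-th factor shows that $L_j^+\perp E_i$ for $i<j$ and $L_j^-\perp E_i$ for $i>j$. Hence, for any $m\in\{1,\ldots,N\}$, the spaces
\begin{equation}\label{eq:spaces}
L_1^-,\ \ldots,\ L_m^-,\ K_m,\ L_{m+1}^+,\ \ldots,\ L_N^+
\end{equation}
are mutually orthogonal. We recover $\cX$ through the following successive choices.
\begin{enumerate}
\item Choose $Q^m$, and then $\cY_m\in K_m$.
\item For $j=m+1,\ldots,N$, choose the component of $\cX$ in $L_j^+$ and the subspace $V_j$. These determine $\cY_j$.
\item For $j=m,\ldots,2$, choose the component in $L_j^-$ and the subspace $U_j$. These determine $\cY_{j-1}$.
\item Choose the component in $L_1^-$. The subspace $U_1$ is not needed.
\item Choose the component orthogonal to all the spaces \eqref{eq:spaces}.
\end{enumerate}
The point $Q^m$ has $\sum_jd_j$ parameters, and the last choice has at most $\dim\TT-\rho-\sum_j(\nu_j+d_j)$. Let $c_0$ be the largest dimension of the set of possible $\cY_m$, given $Q^m$. Let $c_j$ be the largest dimension of the set of possible choices for step $j$, given the earlier choices. By the fiber dimension bound, it suffices to show that
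\begin{equation}\label{eq:goal}
c_0+c_1+\cdots+c_N<\rho+\nu_1+\cdots+\nu_N.
\end{equation}
Lemma \ref{lem:step} bounds each $c_j$, with the old and new subspaces exchanged when $j\le m$. In particular, $c_1\le\max(\nu_1-1,0)$ because step $1$ is tied.

Call two moves $i<l$ in $\{2,\ldots,N\}$ \emph{consecutive} if there is no move between them. In that case $\cY_{l-1}=\cY_i$, so the value of $p_l$ is a condition on $\cY_i$.

\medskip\noindent\textbf{Case 1.} \emph{Every singular step $j\in\{2,\ldots,N\}$ has $R_j\ge2r_j$, and all consecutive moves $i<l$ satisfy $\rho/(r_ir_l)\ge r_i+r_l-1$.}

Take $m=1$. By Lemma \ref{lem:step}(b), idle and singular steps $j\ge2$ have $c_j\le\nu_j$. By part (d), consecutive moves $i<l$ give
\[
c_i\le\nu_i+\tbinom{p_i}2-\tbinom{p_l}2.
\]
By part (c), the last move $l$ has $c_l\le\nu_l+\binom{p_l}2$. The sum telescopes to
\[
\sum_{j\ge2}c_j\le\sum_{j\ge2}\nu_j+\tbinom p2,
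\]
where $p$ is the multiplicity at the first move in $\{2,\ldots,N\}$, and $p=1$ if there is none. This multiplicity is a condition on $\cY_1$, so \eqref{eq:codim} gives $c_0\le\rho-\binom p2-(p-1)$.

Thus \eqref{eq:goal} holds if $\nu_1\ge1$ or $p\ge2$. If $\nu_1=0$ and $p=1$, Lemma \ref{lem:step}(a) shows that the square mode-$1$ unfolding of the core at $Q^1$ is singular. Then $c_0\le\rho-1$, and \eqref{eq:goal} holds again.

\medskip\noindent\textbf{Case 2.} \emph{Two consecutive moves $i<l$ have $\rho/(r_ir_l)<r_i+r_l-1$.}

By \eqref{eq:max}, $r_1\ge\max(r_i,r_l)$. Since $\rho/(r_ir_l)$ is a multiple of $r_1$ and is less than $2r_1$, all ranks other than $r_1,r_i,r_l$ equal $1$. Also $r_1<r_i+r_l-1\le r_ir_l=R_1$. Hence $\nu_1\ge1$ and $c_1\le\nu_1-1$.

Take $m=i$. The core at $Q^i$ is an $r_i\times r_l\times r_1$ array whose Gram matrices in modes $i$ and $l$ are positive definite. Lemma \ref{lem:two} with $M=r_1$ gives
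\[
c_0\le\rho-\tbinom{p_i}2-\tbinom{p_l}2.
\]
Lemma \ref{lem:step}(c) gives $c_i\le\nu_i+\binom{p_i}2$ and $c_l\le\nu_l+\binom{p_l}2$. A step with $r_j=1$ is not singular, because $f>0$, and its multiplicity is $1$. So all remaining steps have $c_j\le\nu_j$, and \eqref{eq:goal} follows.

\medskip\noindent\textbf{Case 3.} \emph{A singular step $q\in\{2,\ldots,N\}$ has $R_q<2r_q$.}

Here $r_1\ge r_q$ and $R_q$ is a multiple of $r_1$, so all ranks other than $r_1,r_q$ equal $1$. Then \eqref{eq:adm} gives $r_1\le R_1=r_q$. Thus $r_1=r_q=:r$ and $\nu_1=\nu_q=0$, and \eqref{eq:max} gives $e_q\le e_1$. Take $m=1$. As in the previous cases,
\[
c_0\le\rho-1,\qquad c_1=0,\qquad c_j\le\nu_j\quad(j\ne1,q).
\]
It remains to compensate for $c_q\le e_qr$, which comes from the choice of $V_q$.

Suppose first that some step $j\notin\{1,q\}$ in this sweep is a move, so that $U_j$ and $V_j$ are distinct lines. Put $L=V_1^\perp\otimes V_2\otimes\cdots\otimes V_N$. Then $L\cap L_1^-=0$. All other spaces in \eqref{eq:spaces} have first factor $V_1$, so $L$ meets the sum of the spaces \eqref{eq:spaces} only in $0$. At step $N+1$, the subspace $V_1$ is dominant for a matrix with $R_1=r$ columns, so it contains the range of that matrix. This says that $\cX\perp L$. The last choice in the counting scheme therefore loses $\dim L=e_1r\ge c_q$ parameters, and the total is again less than $\dim\TT$.

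Otherwise all steps $j\notin\{1,q\}$ in this sweep are idle, and $\cY_j=\cY_1$ for $1\le j\le N$. For an idle step $j>q$, the bound $c_j\le\nu_j$ uses only $\cY_1\ne0$ and the equation $DC^\top=0$. That equation says that $\langle\cX,\cY_1\times_jZ\rangle=0$ for every matrix $Z$ mapping $U_j$ into $U_j^\perp$, so it does not involve $V_q$. We may therefore run the counting scheme with $V_q$ replaced by $U_q$. Step $q$ then has $D=0$ and nothing to choose. Hence $c_q=0$, and \eqref{eq:goal} holds.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We use two standard facts about a symmetric matrix $H$ with $\gamma=\lambda_r(H)-\lambda_{r+1}(H)>0$ and dominant rank-$r$ projector $Q$. First, every rank-$r$ projector $P$ satisfies
\begin{equation}\label{eq:gap}
\langle H,Q-P\rangle\ge\lambda_r\langle Q,I-P\rangle-\lambda_{r+1}\langle I-Q,P\rangle=\tfrac\gamma2\|Q-P\|^2;
\end{equation}
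compare \cite{Xu,LWY}. Second, if $E$ is symmetric and $\|E\|\le\gamma/4$, then $H+E$ has gap at least $\gamma/2$, and its dominant projector differs from $Q$ by $O(\|E\|/\gamma)$. This follows from Weyl's inequality and the Davis--Kahan theorem \cite{DK}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\pi$ be a nonzero polynomial that vanishes on the thin sets of Lemma \ref{lem:morse} and Theorem \ref{thm:noties}, and assume $\pi(\cX)\neq0$. Let $\bar P$ be a cluster point of $\{P^k\}$. By Lemma \ref{lem:plateau}, it starts a plateau. That plateau has no tied step, so it is constant. Hence $\bar P$ is a block-nondegenerate block-wise maximizer. By Lemma \ref{lem:morse}, the Hessian at $\bar P$ is nonsingular.

On a small neighborhood $\cU$ of $\bar P$, a sweep is a smooth map $\Phi$ with $\Phi(\bar P)=\bar P$, and all gaps met during the sweep are at least some $\gamma>0$. By \eqref{eq:gap},
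\[
f(\Phi(P))-f(P)\ge\tfrac\gamma2\|\Phi(P)-P\|^2.
\]
The gradient in block $n$ vanishes after the $n$-th update, which gives $\|\grad f(P)\|=O(\|\Phi(P)-P\|)$. Since the Hessian is nonsingular, $\|P-\bar P\|=O(\|\grad f(P)\|)$ after shrinking $\cU$. Also $|f(\bar P)-f(P)|=O(\|P-\bar P\|^2)$.

Put $\Delta_k=f(\bar P)-f(P^k)$, which decreases to $0$. The estimates above give constants $0<a<b$, depending only on $\cX$ and $\bar P$, such that
\begin{equation}\label{eq:rate}
a\|P^k-\bar P\|^2\le\Delta_k-\Delta_{k+1}\le\Delta_k\le b\|P^k-\bar P\|^2\quad\text{whenever } P^k\in\cU.
\end{equation}
Choose a ball $\cU'\subset\cU$ of radius $\epsilon$ about $\bar P$ with $\Phi(\cU')\subset\cU$. Choose $k_0$ with $P^{k_0}\in\cU'$ and $\Delta_{k_0}<a\epsilon^2$. If $k\ge k_0$ and $P^k\in\cU'$, then $P^{k+1}\in\cU$, and \eqref{eq:rate} at index $k+1$ shows that $P^{k+1}\in\cU'$. So \eqref{eq:rate} holds for all $k\ge k_0$. It gives $\Delta_{k+1}\le(1-a/b)\Delta_k$, and hence $\|P^k-\bar P\|=O((1-a/b)^{k/2})$.

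Finally, the block-nondegenerate block-wise maximizers form a semialgebraic set. By Lemma \ref{lem:morse} this set is discrete, so it is finite. Take for $\eta$ the largest of the corresponding rates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\mathcal S$ be the symmetric $4\times4\times4$ tensor whose nonzero entries, up to permutation of the indices, are
\[
s_{113}=2,\qquad s_{123}=1,\qquad s_{144}=2,\qquad s_{244}=-1,\qquad s_{334}=\beta.
\]
Here $\beta$ is a large constant. Let $\cX=\mathcal S\oplus\mathcal S$, and denote the coordinate vectors of the two copies of $\RR^4$ by $b_1^s,\ldots,b_4^s$, with $s=\pm$. Put
\[
W^s=\spn(b_1^s,b_2^s),\quad W=W^+\oplus W^-,\quad F=W^\perp,\quad \cN=\{\Pi_F+xx^\top:x\in W,\ \|x\|=1\}.
\]
By symmetry, every $H_n$ is the same function $H(Z,Z')=H(Z',Z)$ of the other two projectors. List the projectors in order of creation as $Z^0=P_2^0$, $Z^1=P_3^0$, $Z^2=P_1^1$, and so on. Then $Z^{j+1}$ is dominant for $H(Z^{j-1},Z^j)$.

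\medskip\noindent\textbf{The matrix $H$ on $\cN$.} Let $y,z\in W$ be unit vectors with components $y^s,z^s\in W^s\cong\RR^2$. Put
\[
B=\begin{pmatrix}2&1\\1&0\end{pmatrix},\qquad g=\begin{pmatrix}2\\-1\end{pmatrix}.
\]
Contracting two modes of $\cX$ with a pair of vectors gives the following columns:
\begin{gather*}
(b_3^s,b_3^s)\mapsto\beta b_4^s,\qquad (b_3^s,b_4^s)\mapsto\beta b_3^s,\qquad (b_4^s,b_4^s)\mapsto g\in W^s,\\
(y,b_3^s)\mapsto By^s\in W^s,\qquad (y,b_4^s)\mapsto\langle g,y^s\rangle b_4^s,\qquad (y,z)\mapsto\sum_s\langle y^s,Bz^s\rangle b_3^s.
\end{gather*}
Pairs of coordinate vectors from different copies give zero. Each column lies in one of $F,W^+,W^-$. So $H(\Pi_F+yy^\top,\Pi_F+zz^\top)$ is block diagonal with respect to these spaces. Its $F$-block is at least $\beta^2I$, and its $W^s$-block is
\begin{equation}\label{eq:block}
gg^\top+(By^s)(By^s)^\top+(Bz^s)(Bz^s)^\top.
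\end{equation}
Let $x^s(\theta)=b_1^s\cos\theta+b_2^s\sin\theta$. For $y=x^s(\theta)$ and $z\in W^{-s}$, the block \eqref{eq:block} equals
\[
J(\theta)=\begin{pmatrix}8+4\theta&\theta\\\theta&2\end{pmatrix}+O(\theta^2).
\]
Its largest eigenvalue is $8+4\theta+O(\theta^2)$, with eigenvector at angle $\theta/6+O(\theta^2)$. So when the two inputs lie in different copies, the copy with the larger angle wins, and that angle is divided by about $6$. We arrange that the older input always has the larger angle.

\medskip\noindent\textbf{The induction.} We first fix $\beta$ large and then $\delta>0$ small. All $O$-constants below are absolute. Put $\delta_j=6^{-j/2}\delta$, and let $s_j$ be the sign of $(-1)^j$. We show that there are angles $\theta_j$ such that, with $x_j=x^{s_j}(\theta_j)$,
\begin{equation}\label{eq:ind}
\dist(Z^j,\cN)<\delta_j^4,\qquad\|Z^j-\Pi_F-x_jx_j^\top\|<\delta_j^2,\qquad|\theta_j/\delta_j-1|\le\tfrac14.
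\end{equation}
For $j=0,1$, take $\theta_j=\delta_j$. Then \eqref{eq:ind} defines a nonempty open set of starting points, with $P_1^0$ arbitrary.

Assume \eqref{eq:ind} up to index $j\ge1$, and put $\epsilon=\delta_{j-1}^4$. Let $H=H(Z^{j-1},Z^j)$. Let $\tilde H$ be the same matrix evaluated at nearest points of $\cN$, so that $\|H-\tilde H\|=O(\beta^2\epsilon)$. By \eqref{eq:block} and \eqref{eq:ind}, the blocks of $\tilde H$ on $W^{s_{j-1}}$ and $W^{s_j}$ are $J(\theta_{j-1})+O(\delta_j^2)$ and $J(\theta_j)+O(\delta_j^2)$. Their largest eigenvalues differ by
\[
4(\theta_{j-1}-\theta_j)+O(\delta_j^2)\ge(3\sqrt6-5)\delta_j-O(\delta_j^2)\ge2\delta_j.
\]
Hence $\lambda_5(\tilde H)-\lambda_6(\tilde H)\ge2\delta_j$. Since $s_{j+1}=s_{j-1}$, the dominant projector of $\tilde H$ is $\Pi_F+x_{j+1}x_{j+1}^\top$, where $\theta_{j+1}=\theta_{j-1}/6+O(\delta_j^2)$. Thus
\[
\theta_{j+1}/\delta_{j+1}=\theta_{j-1}/\delta_{j-1}+O(\delta_j).
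\]
These errors sum to $O(\delta)$, which gives the third bound in \eqref{eq:ind}.

By the perturbation bound, $H$ has gap at least $\delta_j$. So $Z^{j+1}$ is unique, and
\[
\|Z^{j+1}-\Pi_F-x_{j+1}x_{j+1}^\top\|=O(\beta^2\delta_j^3)<\delta_{j+1}^2.
\]
This is the second bound.

For the first bound, note that $\beta$ occurs only in the $F$-rows of the unfolding of $\cX$. So the $F\times W$ block of $H$, which vanishes for $\tilde H$, is $O(\beta\epsilon)$. The $W\times W$ block is $O(1)$, and the $F\times F$ block is at least $\frac12\beta^2I$. Compare $H$ with its block diagonal part, which has a gap of at least $\beta^2/4$ after the fourth eigenvalue. The dominant rank-$4$ projector $\Pi'$ of $H$ then satisfies $\|\Pi'-\Pi_F\|=O(\epsilon/\beta)$.

Now $Z^{j+1}=\Pi'+\xi\xi^\top$ for a unit vector $\xi$ with $\Pi'\xi=0$, so $\|\Pi_F\xi\|=O(\epsilon/\beta)$. For large $\beta$, it follows that
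\[
\dist(Z^{j+1},\cN)=O(\epsilon/\beta)<6^{-4}\epsilon=\delta_{j+1}^4.
\]
This completes the induction.

\medskip\noindent\textbf{The cluster points.} Put $\bar Z^s=\Pi_F+b_1^s(b_1^s)^\top$. By \eqref{eq:ind}, $Z^j-\bar Z^{s_j}\to0$. Since $P^k=(Z^{3k-1},Z^{3k},Z^{3k+1})$, the cluster points are $(\bar Z^s,\bar Z^{-s},\bar Z^s)$ for $s=\pm$. By \eqref{eq:block}, the $W^{-s}$-block of $H(\bar Z^s,\bar Z^s)$ is $gg^\top$, and $b_1^{-s}$ is not an eigenvector of $gg^\top$. So the range of $\bar Z^{-s}$ is not invariant under $H(\bar Z^s,\bar Z^s)$, and the gradient in the second block is nonzero at both cluster points.
\end{proof}

\begin{remark}\label{rm:hosvd}
For a larger tensor, the same failure occurs from the truncated higher-order SVD, which takes $P_n^0$ dominant for the mode-$n$ Gram matrix of the tensor. Fix a starting point $P^0$ as above and $\mu>\|\cX\|^2$, and let $\Gamma_n$ be the mode-$n$ Gram matrix of $\cX$. For each $n$, write $\mu(I+P_n^0)-\Gamma_n=\sum_av_av_a^\top$ with all $\|v_a\|^2<\mu$. For each of these vectors, add one new coordinate to each of the other two modes, and place $v_a$ in the mode-$n$ fiber indexed by the two new coordinates.

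The mode-$n$ Gram matrix of the enlarged tensor is the direct sum of $\mu(I+P_n^0)$ and a diagonal matrix with entries below $\mu$. So its truncated higher-order SVD is $P^0$. Each added entry has two new indices, so it is annihilated when two modes are projected onto subspaces of the old coordinates. The HOOI sequence is therefore unchanged.
\end{remark}

\section{Conclusions}\label{sec:concl}
For real tensors outside an algebraic hypersurface, the block-nondegeneracy assumed in \cite{Xu} holds automatically once the objective is positive, and HOOI converges linearly. For special tensors, HOOI can fail on an open set of starting points without ever meeting a tie. Two questions are not settled here. The dimension count is specific to the real field, so complex tensors are not covered. Also, the limit in part (i) is a block-wise maximizer, and we have not shown that it is a local maximizer for almost every starting point.

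\end{document}
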